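\documentclass[10pt,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\db}{\bar\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\bar{\mathcal{D}}}
\begin{document}
\title{Global linearization of the two-dimensional Toda lattice equation by Bessel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic two-dimensional Toda lattice equation is shown to be linearized globally by one constant matrix. On a simply connected domain, every solution is expressed through one harmonic function and a Fredholm determinant that pairs a Hermitian matrix with the discrete Bessel kernel. No growth condition is imposed. For solutions on the plane with bounded forces, bounded gradients and a period, such as traveling waves, the wave function converges and the matrix grows at most exponentially. The solitons of Nakamura and Duarte correspond to matrices of rank one.
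\end{abstract}
\maketitle

Toda's chain with exponential forces \cite{toda} remains integrable when the second time derivative is replaced by a two-dimensional wave or Laplace operator \cite{mikhailov,leznov}. In the Laplace case the lattice supports line solitons and the cylindrical solutions that Nakamura wrote in terms of Bessel functions \cite{nakamura}. Its periodic reductions describe harmonic maps of surfaces \cite{mcintosh,burstall}.

Duarte \cite{duarte} showed that a harmonic function turns any solution of the one-dimensional chain into a solution of the two-dimensional lattice. Other families are obtained by dressing the trivial solution \cite{segal,mcintosh} and from Fredholm determinants \cite{widom,dai}, including those of the discrete Bessel kernel with a diagonal weight \cite{cafasso,lazag}. These constructions do not say which solutions they miss. In the opposite direction, the factorization method of Ueno and Takasaki \cite{ueno,takasaki} attaches a constant matrix to any solution, but only at the level of formal series. Complete descriptions are known for the finite lattice \cite{leznov} and, through recent work of Zhang \cite{zhang}, for global solutions of the infinite one-dimensional chain. This note proves that, for the infinite two-dimensional lattice, the constant matrix can always be chosen so that a determinant formula converges on the whole domain of the solution. The equation is
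\begin{equation}
\alpha\,\partial_X^2u_n+\beta\,\partial_Y^2u_n=V_n-V_{n+1},\quad V_n\equiv e^{u_{n-1}-u_n},
\end{equation}
with $n\in\mathbb Z$ and $\alpha,\beta>0$. Setting $x=X/\sqrt\alpha$, $y=Y/\sqrt\beta$, $z=(x+iy)/2$ and $\partial=\partial/\partial z$ gives
\begin{equation}
\partial\db u_n=V_n-V_{n+1}.\label{toda}
\end{equation}
A solution will mean a sequence of real $C^2$ functions, which are then smooth by elliptic regularity. With $H_n\equiv e^{-u_n}$ and $h_n\equiv\partial\ln H_n$, Eq.~\eqref{toda} is the compatibility condition of
\begin{equation}
\partial\psi_n=\psi_{n+1}+h_n\psi_n,\qquad \db\psi_n=-V_n\psi_{n-1}.\label{lin}
\end{equation}

The ansatz to be used is
\begin{equation}
u_n=\ln\frac{\tau_n(\zeta)}{\tau_{n+1}(\zeta)}-n\ln|\nabla\phi|^2,\qquad \zeta=\frac{\phi+i\tilde\phi}{2},\label{ansatz}
\end{equation}
where $\phi(x,y)$ is harmonic, $\nabla\phi\neq0$, and $\tilde\phi$ is its conjugate. The last term is Duarte's. Since $|\zeta'(z)|=|\nabla\phi|$, Eq.~\eqref{ansatz} solves Eq.~\eqref{toda} exactly when $\ln(\tau_n/\tau_{n+1})$ does so in the variable $\zeta$. By Riemann's theorem, $\phi$ can be chosen so that $\zeta$ maps a given simply connected domain bijectively onto $D_\rho=\{|\zeta|<\rho\}$, with $0<\rho\le\infty$. It is therefore enough to work on $D_\rho$ with $\zeta=z$.

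Matrices will be indexed by $\mathbb Z\times\mathbb Z$. Let $e_n$ be the unit row vectors and $\Lambda$ the shift, $e_n\Lambda=e_{n+1}$. Let $P_n$ project onto the indices below $n$, and put $P=P_0$ and $Q=1-P$. The unitary matrix $U=\exp(z\Lambda-\bar z\Lambda^{-1})$ has entries $U_{jk}=(z/|z|)^{k-j}J_{k-j}(2|z|)$, and $\Pi_n\equiv U^\dagger P_nU$ is the discrete Bessel kernel. The functions in Eq.~\eqref{ansatz} are taken to be
\begin{equation}
\tau_n=\det(1+AB_n),\qquad B_n\equiv\Pi_n-P,\label{tau}
\end{equation}
with $A$ a constant Hermitian matrix. Write $\mu_j(r)=r^{|j|}/|j|!$, and say that $A$ has type $\rho$ if
\begin{equation}
|A_{jk}|\le \frac{C_r}{\mu_j(r)\mu_k(r)}\quad\text{for every }r<\rho .\label{type}
\end{equation}
Finally, put $M\equiv1-PAP+QAQ$. Two results will be proved.

(I) \emph{A sequence $u_n$ solves Eq.~\eqref{toda} in $D_\rho$ if and only if $u_n=\ln(\tau_n/\tau_{n+1})$ for a Hermitian $A$ of type $\rho$ whose determinants \eqref{tau} are all positive in $D_\rho$. They are positive whenever}
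\begin{equation}
wMw^\dagger>0\label{pos}
\end{equation}
\emph{for all rows $w\ne0$ such that $w_j=O(\mu_j(r))$ for some $r<\rho$. Conversely, for every solution $A$ can be chosen so that Eq.~\eqref{pos} holds for all finitely supported $w\neq0$.}

(II) \emph{Let $u_n$ be a solution on the whole plane, with $V_n$ and $|\nabla u_n|$ bounded uniformly in $n$ and $z$. Suppose that $V_{n+N}(z+a)=V_n(z)$ for some integer $N$ and some $a\neq0$. Then Eq.~\eqref{lin} has a solution $\psi_n=\lambda^ne^{\lambda z+s_n(z,\lambda)}$, where $s_n$ is holomorphic in a neighborhood of $\lambda=\infty$ independent of $n$ and $z$, and vanishes at $\lambda=\infty$. Moreover, $A$ can be chosen with}
\begin{equation}
|A_{jk}|\le C^{1+|j|+|k|}.\label{exp}
\end{equation}

The convergence of Eq.~\eqref{tau} is checked first. If $U_n$ denotes the $n$th row of $U$, then
\begin{equation}
\begin{gathered}
\Pi_{n+1}-\Pi_n=U_n^\dagger U_n,\\
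\partial\Pi_n=U_{n-1}^\dagger U_n,\qquad \db\Pi_n=U_n^\dagger U_{n-1}.
\end{gathered}\label{rank}
\end{equation}
Regard $z$ and $\bar z$ as independent variables of modulus at most $t<\rho$, with $U^\dagger$ read as $U^{-1}$. The $(j,k)$ entries of $U^{\pm1}$ are bounded by $e^{t^2}\mu_{k-j}(t)$. Integrating Eq.~\eqref{rank} from the origin, where $\Pi_n=P_n$, gives $(B_n)_{jk}=O(\mu_j(r)\mu_k(r))$ for any $r>t$. For $r<r''<r'<\rho$, the entries of $AB_n$ are thus $O(\mu_k(r)/\mu_j(r'))$. They become summable after conjugation by the diagonal matrix $\mu_j(r'')$. Hence $\tau_n$ is real analytic in $D_\rho$ and is the locally uniform limit of the determinants in which $A$ is truncated to a finite block. It is real because $A$ and $B_n$ are Hermitian.

The algebra that follows is a form of the dressing method \cite{ueno,segal}. It is carried out with formal power series in $z,\bar z$. At each order $U$ is banded and $B_n$ has finitely many nonzero entries, so all determinants are finite. Call two rows $(f,g)$ related if $w\equiv fQ+gP$ has finite support at each order and $g-f=wA$. Equivalently,
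\begin{equation}
f=w-wAP,\qquad g=w+wAQ,\label{fg}
\end{equation}
from which
\begin{equation}
w(1+AB_n)=f(1-\Pi_n)+g\Pi_n.\label{key}
\end{equation}
Suppose that, for each $n$, there is a related pair with
\begin{equation}
\begin{aligned}
f_nU^\dagger&=e_n+c_ne_{n-1}+\text{lower indices},\\
g_nU^\dagger&=H_ne_n+\text{higher indices},
\end{aligned}\label{tri}
\end{equation}
for some coefficients $c_n$ and $H_n$. By Eq.~\eqref{key}, the corresponding row $w_n$ obeys $w_n(1+AB_n)=U_n$. For a column $v$ it follows that
\[
1+A(B_n+vU_n)=(1+Avw_n)(1+AB_n),
\]
whose determinant is $[1+(g_n-f_n)v]\tau_n$. Taking for $v$ first $U_n^\dagger$ and then a multiple of $U_{n-1}^\dagger$, Eq.~\eqref{rank} yields
\begin{equation}
\tau_{n+1}=H_n\tau_n,\qquad \partial\tau_n=-c_n\tau_n.\label{ratio}
\end{equation}

Let now $A$ be given, with all $\tau_n(0)\neq0$. Then $1+AB_n$ is formally invertible, and $w_n=U_n(1+AB_n)^{-1}$ produces pairs of the form \eqref{tri}. With $V_n=H_n/H_{n-1}$, the pair
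\[
(f,g)=\db(f_n,g_n)+V_n(f_{n-1},g_{n-1})
\]
is related. Since $\db U=-\Lambda^{-1}U$, the row $fU^\dagger$ is supported below $n$, and $gU^\dagger$ is supported at or above $n$. Eq.~\eqref{key} then forces $f=g=0$. Component $n-1$ of $fU^\dagger$ reads $\db c_n-1+V_n=0$, so that
\begin{equation}
\tau_n\partial\db\tau_n-\partial\tau_n\db\tau_n=\tau_{n+1}\tau_{n-1}-\tau_n^2.
\end{equation}
This identity extends to $D_\rho$ by analyticity. If the $\tau_n$ are positive, it implies Eq.~\eqref{toda} for $u_n=\ln(\tau_n/\tau_{n+1})$.

Assume next that Eq.~\eqref{pos} holds and that $\tau_n$ vanishes at some point. At that point $w(1+AB_n)=0$ for a nonzero row with $w_j=O(\mu_j(r''))$. Define $f,g$ by Eq.~\eqref{fg}. The bounds above make the following sums absolutely convergent, once $\Pi_n$ is written as $P+B_n$. The square summable row $f(1-\Pi_n)=-g\Pi_n$ is annihilated by both $\Pi_n$ and $1-\Pi_n$, so it is zero. Therefore $fg^\dagger=0$. But Eq.~\eqref{fg} gives $fg^\dagger=wMw^\dagger>0$, a contradiction. The signs are fixed at the origin, where $\tau_0=1$ and $H_n=f_ng_n^\dagger=w_nMw_n^\dagger>0$. Thus all $\tau_n$ are positive.

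For the converse, let $u_n$ be any solution in $D_\rho$, and view $H$, $h$ and $V$ as diagonal matrices. Let $E$ be the formal solution of
\[
\partial E=(\Lambda+h)E,\qquad \db E=-V\Lambda^{-1}E
\]
with $E(0)=H(0)^{1/2}$. It is banded at each order. Also $EE^\dagger=H$, because both sides obey $\partial K=(\Lambda+h)K-K\Lambda V$ and the adjoint equation, and agree at the origin. A dressing matrix is a lower triangular $S$, with unit diagonal, such that
\begin{equation}
\partial S=(\Lambda+h)S-S\Lambda,\qquad \db S=-V\Lambda^{-1}S.\label{sato}
\end{equation}
Given one, $Se^{z\Lambda}=E\Gamma$ with the constant lower triangular matrix $\Gamma=H(0)^{-1/2}S(0)$. Writing $\Gamma'=(\Gamma^{-1})^\dagger$, one also has $E\Gamma'=H(S^{-1})^\dagger e^{-\bar z\Lambda^{-1}}$.

Define $A$ by requiring that corresponding rows of $\Gamma$ and $\Gamma'$ be related, that is, $\Gamma'-\Gamma=(\Gamma Q+\Gamma'P)A$. The matrix in parentheses is block diagonal, with inverse $Q\Gamma^{-1}Q+P\Gamma^\dagger P$, and so
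\begin{equation}
\begin{aligned}
Q(1+A)Q&=(Q\Gamma^{-1}Q)(Q\Gamma^{-1}Q)^\dagger,\\
P(1-A)P&=(P\Gamma P)^\dagger(P\Gamma P),\\
QAP&=(PAQ)^\dagger=-Q\Gamma^{-1}Q\Gamma P.
\end{aligned}\label{blocks}
\end{equation}
Every entry here is a finite sum. The matrix $A$ is Hermitian, and Eq.~\eqref{pos} holds for finitely supported rows. The rows of $E\Gamma$ and $E\Gamma'$ are again related, and they have the form \eqref{tri} with $H_n=e^{-u_n}$ and $c_n=S_{n,n-1}+\bar z$. Hence Eq.~\eqref{ratio} holds formally.

Suppose that $A$ has type $\rho$, and that the $u_n$ and $S_{0,-1}$ are real analytic in $D_\rho$. Then $\tau_{n+1}=H_n\tau_n$ and $\partial\tau_0=-c_0\tau_0$ hold throughout $D_\rho$. The second identity and $\tau_0(0)=1$ make $\tau_0$ positive, and the first gives $u_n=\ln(\tau_n/\tau_{n+1})$. What remains, and is the main point, is to select among the many formal dressing matrices one that has these properties.

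The selection uses a positivity property. It is the two-dimensional counterpart of the exponential convexity found in Ref.~\cite{zhang}, and it is combined with classical arguments of Bernstein, Lelong and Calabi \cite{calabi}. Solve $\partial\db\ln T_0=V_0$ in $D_\rho$ with $T_0>0$, and set $T_{n+1}=H_nT_n$, so that $\partial\db\ln T_n=V_n$. Let $I$ range over the subsets of $\mathbb Z$ that are bounded above and contain all sufficiently negative integers. Introduce orthogonal symbols $\varepsilon_I=\varepsilon_{i_1}\wedge\varepsilon_{i_2}\wedge\cdots$, where $i_1>i_2>\cdots$ are the elements of $I$, with squared norms
\[
N_I=T_n\prod_{i\in I,\,i\ge n}H_i .
\]
Here $n$ is any integer such that $I$ contains all $i<n$. On finite combinations with smooth coefficients, define covariant derivatives by
\begin{equation}
\begin{aligned}
\D\varepsilon_I&=(\partial\ln N_I)\varepsilon_I+\sum\varepsilon_{I:\,i\to i+1},\\
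\Db\varepsilon_I&=-\sum V_i\,\varepsilon_{I:\,i\to i-1},
\end{aligned}\label{conn}
\end{equation}
where the sums run over the moves of one element of $I$ to a vacant site. Direct substitution gives $\partial\langle v,v'\rangle=\langle\D v,v'\rangle+\langle v,\Db v'\rangle$. It also gives the Leibniz rule for $\varepsilon_i\wedge\varepsilon_I$, with $\varepsilon_i$ differentiated according to Eq.~\eqref{lin}. Furthermore, $\D$ and $\Db$ commute. Indeed, the terms of the commutator that contain a single move cancel, as do those with moves across two different bonds. The diagonal term vanishes by the telescoping identity
\[
\partial\db\ln N_I=\sum_{i\in I,\,i+1\notin I}V_{i+1}-\sum_{i\in I,\,i-1\notin I}V_i .
\]

Let $\Omega_n=\varepsilon_{\{i<n\}}$. Since $\Db\Omega_n=0$,
\begin{equation}
\partial^j\db^kT_n=\langle\D^j\Omega_n,\D^k\Omega_n\rangle,\label{gram}
\end{equation}
and in particular $(\partial\db)^kT_n\ge0$. The mean $\mathcal M_r$ over the circle of radius $r$ about a point $z_0$ satisfies
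\[
\mathcal M_r[F]=F(z_0)+4\int_0^rt\ln(r/t)\,\mathcal M_t[\partial\db F]\,dt .
\]
Iterating this formula and dropping the nonnegative remainder gives
\begin{equation}
\sum_{k\ge0}\frac{r^{2k}}{k!^2}\,\|\D^k\Omega_n(z_0)\|^2\le\mathcal M_r[T_n]\label{mean}
\end{equation}
whenever the closed disc lies in $D_\rho$. Eqs.~\eqref{gram} and \eqref{mean}, with the Cauchy--Schwarz inequality, bound $\partial^j\db^kT_n$ locally by $C\,j!\,k!\,r^{-j-k}$. Thus $T_n$ and $u_n$ are real analytic.

Now replace each symbol by its covariant Taylor series at the origin. This turns $\D,\Db$ into $\partial,\db$, turns $\varepsilon_n$ into the $n$th row of $E$, and preserves inner and wedge products. The coefficients lie in the fermionic Fock space spanned by the $\varepsilon_I(0)$. There, wedging with a row $v\in\ell^2$ and its adjoint $\iota_v$ are operators of norm $\|v\|$. By Eq.~\eqref{mean}, the series $\Omega_n(z)=\sum_k\D^k\Omega_n(0)z^k/k!$ converges in $D_\rho$. By Eq.~\eqref{gram} and analyticity, $\|\Omega_n(z)\|^2=T_n(z)>0$.

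There is a bounded linear functional $b(z)$, holomorphic in $D_\rho$, with $b(z)\Omega_0(z)\equiv1$. To obtain it, take $b_1$ with $b_1\Omega_0(0)\ne0$. By Baire's theorem, some $b_2$ has $b_2\Omega_0\neq0$ at all the countably many zeros of $b_1\Omega_0$. Two holomorphic functions without common zeros generate the unit ideal \cite{rudin}, so a holomorphic combination of $b_1$ and $b_2$ will do. Define a column $p(z)$ and a row $q(z)$, both holomorphic in $D_\rho$ with values in $\ell^2$, by
\begin{equation}
vp=b(v\wedge\Omega_{-1}),\qquad qv^\dagger=b(\iota_v\Omega_1).\label{pq}
\end{equation}
Taking $v=\varepsilon_n$ shows that the column $Ep$ vanishes at indices below $-1$ and equals $1$ at $-1$. Likewise, the row $qE^{-1}=qE^\dagger H^{-1}$ vanishes at indices above $0$ and equals $1$ at $0$.

For $l\ge0$, let column $-1-l$ of $S$ be $E(-\partial)^lp$. These columns satisfy Eq.~\eqref{sato}, whose first half reads
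\begin{equation}
S_{n+1,j}=S_{n,j-1}+(\partial-h_n)S_{n,j},\label{rec}
\end{equation}
and this relation shows that they have the required triangular form. Define the columns $j=0,1,\dots$ successively by Eq.~\eqref{rec}, starting from $S_{n,j}=0$ for $n<j$. The diagonal entries are then $1$. By the compatibility of Eq.~\eqref{lin}, the matrix $\db S+V\Lambda^{-1}S$ also obeys Eq.~\eqref{rec}. It vanishes above the diagonal and in the negative columns, hence everywhere. So $S$ is a dressing matrix. Eq.~\eqref{conn} gives
\[
S_{0,-1}=b(\varepsilon_0\wedge\Omega_{-1})=b\,\partial\Omega_0-\partial\ln T_0,
\]
which is real analytic in $D_\rho$.

Column $-1-l$ of $\Gamma$ is $(-\partial)^lp(0)$, whose $\ell^2$ norm is at most $C_r\,l!/r^l$ for every $r<\rho$. According to Eq.~\eqref{blocks}, it only remains to bound the rows $\eta_j$ of $\Gamma^{-1}Q$, which vanish for $j<0$. Consider the row
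\[
G\equiv qE^{-1}S=e_0+\sum_{l\ge0}\big[q\,(-\partial)^lp\big]\,e_{-1-l}.
\]
The relation $Se^{z\Lambda}=E\Gamma$ gives $qQ=Ge^{z\Lambda}\Gamma^{-1}Q$. These products are associative, since at each order all the sums involved are finite. Row $0$ of $e^{z\Lambda}\Gamma^{-1}Q$ is $\eta(z)\equiv\sum_j\eta_jz^j/j!$, and row $-1-l$ is $\int_0^z(z-t)^l\eta(t)\,dt/l!$. The sum over $l$ is the Taylor expansion of $p(t)$ about $z$, which leads to
\begin{equation}
q(z)Q=\eta(z)+\int_0^z\big[q(z)p(t)\big]\,\eta(t)\,dt.\label{volt}
\end{equation}

This is a Volterra equation with a scalar kernel that is holomorphic in $D_\rho\times D_\rho$. Its formal solution is unique. Its Neumann series converges in $\ell^2$, locally uniformly in $D_\rho$, because the $k$th term is $O(C^k/k!)$ on each smaller disc. Cauchy's estimate gives $\|\eta_j\|\le C_r\,j!/r^j$ for every $r<\rho$. The Cauchy--Schwarz inequality in Eq.~\eqref{blocks} now yields Eq.~\eqref{type}, and (I) is proved. The series in $\lambda^{-1}$ formed from $S$ was never required to converge. Divergent data of this kind are familiar from Domrin's local inverse scattering method in one space dimension \cite{domrin}.

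Under the hypotheses of (II), a dressing matrix with convergent series can be found. One may take $N\ge0$. The difference $h_{n+N}(z+a)-h_n(z)$ is independent of $n$, holomorphic and bounded, so it is a constant. Iterating the translation shows that the constant is zero. Let $\mathcal X^k$, $k=0,1$, be the Banach algebra of sequences of functions that have the period $(N,a)$ and are uniformly bounded in the H\"older space $C^{k,1/2}$ of the plane. Schauder estimates applied to $\db h_n=V_{n+1}-V_n$, together with $\partial V_n=V_n(h_n-h_{n-1})$, place $h$ and $V$ in $\mathcal X^1$.

Write $(\delta F)_n=F_{n+1}-F_n$. The period provides operators $K_1,K_2$, bounded on both spaces and commuting with $\partial$, $\db$ and $\delta$, such that
\begin{equation}
\partial=K_1\db+K_2\delta\qquad\text{on }\mathcal X^1.\label{bezout}
\end{equation}
To see this, let $d=a\partial+\bar a\db$, so that periodicity means $e^{-d}=(1+\delta)^N$. Let $\Phi$ be a smooth Fourier cutoff that equals $1$ near zero frequency and has a sufficiently small support. Splitting $\partial=(1-\Phi)\partial+\Phi(d-\bar a\db)/a$ gives Eq.~\eqref{bezout} with
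\[
\begin{aligned}
K_1&=(1-\Phi)\,\partial\,\db^{-1}-(\bar a/a)\Phi,\\
K_2&=-\frac{\Phi\,d}{a(1-e^{-d})}\sum_{j=0}^{N-1}(1+\delta)^j .
\end{aligned}
\]
The Fourier multipliers that appear are smooth symbols of order zero, and these act boundedly on H\"older spaces of noninteger order \cite{stein}.

For $\xi$ in the unit ball of $\mathcal X^1$ and large $|\lambda|$, set
\[
\nu_n=\lambda+\xi_n-h_n,\quad m_n=\ln\frac{\nu_n}{\lambda},\quad \chi_n=-\frac{V_n}{\nu_{n-1}} .
\]
The map $\xi\mapsto K_1\chi+K_2m$ has norm and Lipschitz constant $O(1/|\lambda|)$. For $|\lambda|\ge L$, with $L$ large, it therefore has a fixed point, which is holomorphic in $1/\lambda$ and vanishes at $\lambda=\infty$. At the fixed point define
\[
R=\db\xi-\partial\chi,\quad R'=\delta\xi-\partial m,\quad R''=\delta\chi-\db m .
\]
Eq.~\eqref{bezout} gives $R=-K_2R''$ and $R'=K_1R''$. On the other hand, the equations for $\partial V_n$ and $\db h_n$ give
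\[
\begin{aligned}
\partial\chi_n&=-V_n-\chi_n\nu_n+\chi_nR'_{n-1},\\
\nu_n\db m_n&=R_n+\partial\chi_n+V_n-V_{n+1},
\end{aligned}
\]
and hence $\nu_nR''_n=-R_n-\chi_nR'_{n-1}$. It follows that $\|R''\|\le C\|R''\|/|\lambda|$ in $\mathcal X^0$, so all three residuals vanish if $L$ is large enough. There is then a unique $s_n$ with $\partial s=\xi$, $\db s=\chi$, $\delta s=m$ and $s_0(0,\lambda)=0$. The function $\psi_n=\lambda^ne^{\lambda z+s_n}$ has $\psi_{n+1}=\nu_n\psi_n$ and solves Eq.~\eqref{lin}.

The expansion $\lambda^ne^{s_n}=\sum_jS_{nj}\lambda^j$ defines a dressing matrix on the whole plane. Its entry $S_{0,-1}$ is real analytic because $\db S_{0,-1}=-V_0$. At $z=0$ one has $|s_n|\le|n|$ for $|\lambda|\ge L$, so $|S_{nj}|\le e^{|n|}L^{n-j}$. The entries of $S^{-1}(0)$ are the coefficients in $\lambda^n=\sum_j(S^{-1})_{nj}\psi_j$. They are generated from $\lambda^n=e^{-s_n}\psi_n$ by repeated use of
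\[
F\psi_j=F(\infty)\psi_j+\big\{[F-F(\infty)]\nu_{j-1}\big\}\psi_{j-1}.
\]
The function in braces is holomorphic at infinity. By the maximum principle, its supremum over $|\lambda|\ge L$ is at most $4L$ times that of $|F|$. Thus $|(S^{-1})_{nj}|\le e^{|n|}(4L)^{n-j}$. Eq.~\eqref{blocks} involves $H_k(0)$ only for $k\ge0$ and $1/H_k(0)$ only for $k<0$. Both grow at most exponentially, since $V$ is bounded. This gives Eq.~\eqref{exp} and completes the proof of (II).

Earlier solutions are recovered from the simplest matrices. The choice $A=c\,e_0^\dagger e_0$, with $c>-1$, gives
\[
\tau_n=1+c\sum_{k<n}J_k^2(2|z|),
\]
which is Nakamura's Bessel solution \cite{nakamura}. The choice $A_{jk}=\frac12(e^\omega-1)e^{\omega(j+k)/2}$, with $\omega>0$, gives $\tau_n=(1+e^{\omega n+2x\sinh(\omega/2)})/2$. Eq.~\eqref{ansatz} then yields
\[
\frac{V_n}{|\nabla\phi|^2}=1+\sinh^2\frac\omega2\;\mathrm{sech}^2\Big(\frac{\omega n}{2}+\phi\sinh\frac\omega2\Big),
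\]
which is the soliton of Ref.~\cite{duarte}. (Its arXiv version prints the gradient factor inverted.) More generally, a one-dimensional solution with bounded forces and velocities has the period $N=0$, $a=i$. Every solution that Duarte's method builds from such a chain therefore comes from a matrix obeying Eq.~\eqref{exp}.

Result (I) also gives an approximation theorem. Truncating the matrix \eqref{blocks} to a finite block preserves Eq.~\eqref{pos}, now for all square summable rows. Every solution on a disc or on the plane is thus, site by site, a locally uniform limit of solutions that are regular on the whole plane and are given by finite determinants of Nakamura's type.

In summary, replacing the one-dimensional profile in Duarte's ansatz by the determinant \eqref{tau} produces every solution of the elliptic Toda lattice on any simply connected domain. The formula has no poles, and all dependence on $\zeta$ and $n$ enters through the linear Bessel kernel. Solutions with bounded forces and gradients that are traveling waves, or are periodic in one direction of the plane, have convergent wave functions, as in the Segal--Wilson theory \cite{segal}. No decay or smallness is needed for this. The matrix $A$ is not claimed to be unique, and whether Eq.~\eqref{exp} can be achieved for bounded solutions that have no period is left open.

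\end{document}
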